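\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Commutants of soliton categories from localised vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Henriques' theorem that the solitons of a conformal net form a bicommutant category, with the representation category of the net as Drinfel'd center. The proof computes an arbitrary half-braiding directly from its axioms. It makes no use of the finite index hypothesis, which can therefore be removed from the theorem.
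\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

In \cite{Hen17a}, Henriques determined the commutant of the category $T_\cA$ of solitons of a finite index conformal net $\cA$. He deduced that $T_\cA$ is a bicommutant category and that there is a braided equivalence
\begin{equation}\label{eq:center}
Z(T_\cA)\,\cong\,\Rep(\cA).
\end{equation}
This equivalence is the basis of his proposal \cite{Hen15} for the value of Chern--Simons theory on a point. The purpose of this note is to give a simpler proof of these results.

The original argument revolves around a particular soliton $\Omega$, and needs an isomorphism $K\boxtimes\Omega\cong\Omega$ for every non-zero soliton $K$. That isomorphism comes from a companion paper \cite{Hen17b}, which shows that finite index nets are factorization algebras, using in turn the theory of \cite{BDH17}. We observe that one can make do with a supply of maps $\Omega\to\Omega\boxtimes K$, and that such maps are easy to write down: every suitably localised vector of $K$ gives one (Lemma~\ref{lem:Omega}). Naturality with respect to these maps, combined with the hexagon axiom, forces any half-braiding to be the flip
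\begin{equation}\label{eq:flip-intro}
\xi\otimes\eta\,\mapsto\,\eta\otimes\xi
\end{equation}
of localised vectors. This one computation replaces both the absorption theorem and the separate uniqueness argument of \cite[\S4.4]{Hen17a}. Taking \eqref{eq:flip-intro} as a definition also replaces the construction of the braiding in \cite[\S4.2]{Hen17a}, and makes the hexagon axioms immediate.

Several ingredients are borrowed. The soliton $\Omega$ is Henriques', as is the idea of using its endomorphisms to show that an object of the commutant is a soliton. The principle that an absorbing object determines half-braidings is due to Henriques and Penneys \cite[Prop.\,5.9]{HP17}. Formula \eqref{eq:flip-intro} is the Doplicher--Haag--Roberts braiding \cite{DHR71,FRS89}, in the form used by Gui for representations of conformal nets \cite{Gui21} (building on \cite{Was98}) and by Jones for bimodules over quasi-local algebras \cite{Jon23}; see \cite{HJJY25} for an analog of \eqref{eq:center} in the latter setting. Lemma~\ref{lem:move} is a special case of the argument of \cite[Lem.\,1.9]{BDH15}. We reprove whatever we need from these sources. The only results taken for granted are the basic facts about modules and Connes fusion stated in Section~\ref{sec:bim}, and those about conformal nets stated in Section~\ref{sec:axioms}.

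\subsection{Solitons and their commutants}\label{sec:defs}

We keep the conventions of \cite{Hen17a}. Conformal nets are the coordinate free nets of \cite{BDH15}, and are irreducible; in particular, they are strongly additive. Hilbert spaces are separable, and actions of von Neumann algebras are normal and unital.

Let $I_1,\ldots,I_4$ be the closed quadrants of the unit circle $S^1$, numbered counterclockwise starting from the point $1$. We write $I_{12}=I_1\cup I_2$, $I_{123}=I_1\cup I_2\cup I_3$, and so on. A \emph{representation} of $\cA$ is a Hilbert space with actions $\rho_I$ of the algebras $\cA(I)$, for all closed intervals $I\subset S^1$, compatible with inclusions of intervals. A \emph{soliton} based at $\pm1$ has such actions only for those $I$ with $\pm1\notin\mathring I$. The resulting categories are denoted $\Rep(\cA)$ and $T^\pm_\cA$, and $T_\cA:=T^+_\cA$.

Set $R:=\cA(I_{34})$. The reflection $z\mapsto\bar z$ identifies $\cA(I_{12})$ with $R^\op$, so that representations and solitons become $R$-$R$-bimodules. We will check in Section~\ref{sec:localised} that they form full subcategories of $\Bim(R)$, closed under Connes fusion $\boxtimes$ and under conjugation $H\mapsto\overline H$. Fusion, conjugation, and the adjoints of morphisms make up their structure of \emph{bi-involutive tensor categories}.

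\begin{definition}
Let $T\subset\Bim(R)$ be a full bi-involutive tensor subcategory. A half-braiding of $H\in\Bim(R)$ with $T$ is a family of bimodule isomorphisms $e_K:H\boxtimes K\to K\boxtimes H$, natural in $K\in T$, that obeys the hexagon axiom
\[
e_{K_1\boxtimes K_2}=(\id_{K_1}\boxtimes e_{K_2})\circ(e_{K_1}\boxtimes\id_{K_2}).
\]
The commutant $T'$ is the category of pairs $(H,e)$ with $e$ unitary, and of bimodule maps that commute with the half-braidings. The Drinfel'd center $Z(T)$ is its full subcategory on the pairs with $H\in T$.
\end{definition}

The bi-involutive tensor structure of $T'$ is lifted from $\Bim(R)$, so the forgetful functor $(H,e)\mapsto H$ preserves it strictly. The braiding of $(H,e)$ with $(K,e')$ in $Z(T)$ is $e_K$. There is a canonical functor $T\to T''$, which equips $K\in T$ with the half-braiding $(H,e)\mapsto e_K^{-1}$. When it is an equivalence, $T$ is a \emph{bicommutant category}.\footnote{The definition also asks that $R$ be hyperfinite. This is a standard consequence of the split property, which interposes type~I factors in an exhausting sequence of local subalgebras of $R$. It plays no role in Theorem~\ref{thm:main}.}

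\subsection{Main results}

\begin{maintheorem}\label{thm:main}
For every conformal net $\cA$, the forgetful functors $(T^\pm_\cA)'\to\Bim(R)$ are fully faithful. They induce equivalences of bi-involutive tensor categories
\[
(T^+_\cA)'\cong T^-_\cA,\qquad (T^-_\cA)'\cong T^+_\cA,\qquad Z(T^+_\cA)\cong\Rep(\cA),
\]
the last of which is braided.
\end{maintheorem}

\begin{corollary}\label{cor:main}
For every conformal net $\cA$, the category $T_\cA$ is a bicommutant category.
\end{corollary}

For nets of finite index, these are Theorem~A of \cite{Hen17a} and its corollary. The general case is left open in \cite[\S1.4]{Hen17a}. The relation \eqref{eq:center} is mentioned without hypotheses in the abstract \cite{Niv25}, but we do not know of an earlier proof in that generality.

\section{Bimodules}\label{sec:bim}

\subsection{Bounded vectors}

Let $H_0:=L^2R$ be the unit object of $\Bim(R)$. A \emph{bounded vector} of a bimodule $H$ is a map of right $R$-modules $\xi:H_0\to H$. We write $E(H)$ for the set of these. As $E(H_0)=R$, composition of operators gives $x\xi y\in E(H)$ and $\xi^*\xi'\in R$, for $x,y\in R$ and $\xi,\xi'\in E(H)$.

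The fusion $H\boxtimes K$ is the completion of $E(H)\otimes_RK$ for the inner product $\langle\xi\otimes v,\xi'\otimes v'\rangle=\langle v,(\xi^*\xi')v'\rangle$; see \cite[\S IX.3]{Tak03}. It is functorial for right module maps in $H$ and left module maps in $K$, and $f\mapsto f\boxtimes\id_K$ is a normal action of $\End_{R^\op}(H)$. The operators $\ell_\xi:K\to H\boxtimes K$, $v\mapsto\xi\otimes v$, satisfy
\begin{equation}\label{eq:ell}
\ell_\xi^*\ell_{\xi'}=\xi^*\xi',\qquad \ell_\xi\ell_\xi^*=\xi\xi^*\boxtimes\id_K.
\end{equation}
For $\eta\in E(K)$, we set $\xi\otimes\eta:=\ell_\xi\circ\eta\in E(H\boxtimes K)$. If $x\in R$, and $f$ and $g$ are bimodule maps, then
\begin{align*}
(\xi\otimes\eta)^*(\xi'\otimes\eta')&=\eta^*(\xi^*\xi')\eta', & \xi x\otimes\eta&=\xi\otimes x\eta,\\
(f\boxtimes g)(\xi\otimes\eta)&=f\xi\otimes g\eta, & x(\xi\otimes\eta)&=x\xi\otimes\eta.
\end{align*}
The associator takes $(\xi\otimes\eta)\otimes\zeta$ to $\xi\otimes(\eta\otimes\zeta)$, and will be suppressed. We identify $H\boxtimes H_0$ with $H$ by $\xi\otimes v\mapsto\xi v$.

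\subsection{Total sets}

A set of operators $H_0\to H$ is \emph{total} if their ranges span a dense subspace of $H$. A bounded map out of $H$ is determined by its composites with the members of a total set.

If a von Neumann algebra $M$ acts faithfully on $H_0$, then every $M$-module $H$ is a summand of $H_0\otimes\ell^2$ \cite[Thm.\,IV.5.5]{Tak79}. Consequently,
\begin{equation}\label{eq:total}
\Hom_M(H_0,H)\ \text{ is total.}
\end{equation}
In particular, $E(H)$ is total for every bimodule $H$.

\begin{lemma}\label{lem:total}
If $X\subset E(H)$ and $Y\subset E(K)$ are total, then so is $\{\xi\otimes\eta:\xi\in X,\,\eta\in Y\}$.
\end{lemma}

\begin{proof}
The support projections of the operators $\xi\xi^*$, $\xi\in X$, have supremum $1$. By \eqref{eq:ell} and normality, so do those of the $\ell_\xi\ell_\xi^*$. The subspaces $\ell_\xi(K)$ therefore span a dense subspace of $H\boxtimes K$. Each of them lies in the closed span of the ranges of the $\ell_\xi\circ\eta$, $\eta\in Y$.
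\end{proof}

\section{Conformal nets}

\subsection{The axioms}\label{sec:axioms}

An irreducible conformal net \cite[Def.\,1.1]{BDH15} functorially assigns a factor $\cA(I)$ to each compact oriented interval $I$, and an injective normal map $\cA(f)$ to each smooth embedding $f$. The latter is a homomorphism or an antihomomorphism according to whether $f$ preserves or reverses orientations. We will use the following properties.
\begin{itemize}
\item \emph{Continuity.} For fixed $x$, the map $f\mapsto\cA(f)(x)$ is continuous from the $C^\infty$ topology to the ultraweak topology.
\item \emph{Locality.} Subintervals with disjoint interiors give commuting subalgebras.
\item \emph{Strong additivity.} If an interval $I$ is a finite union of subintervals, then their algebras generate $\cA(I)$.
\item \emph{Inner covariance.} If a diffeomorphism $\varphi$ of $I$ is the identity near $\partial I$, then $\cA(\varphi)=\Ad(u)$ for some unitary $u\in\cA(I)$.
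\item \emph{Vacuum and Haag duality} \cite[\S1.B, Prop.\,1.18]{BDH15}. The bimodule $H_0=L^2R$ is a representation of $\cA$. On it, $\cA(I)'=\cA(I')$, where $I':=S^1\setminus\mathring I$.
\end{itemize}
From now on, we regard the factors $\cA(I)$, $I\subset S^1$, as algebras of operators on $H_0$. Let
\[
R_-:=\cA(I_3),\qquad R_+:=\cA(I_4).
\]
The sign records which of the points $\pm1$ lies on the quadrant. We have
\begin{equation}\label{eq:duality}
R_-\vee R_+=R,\qquad R_\mp'\cap R=R_\pm.
\end{equation}
Indeed, $R_-'\cap R=(\cA(I_3)\vee\cA(I_{12}))'=\cA(I_{123})'=R_+$, and likewise for the other sign.

\subsection{Extending actions to larger intervals}

Call an interval \emph{short} if it lies in $I_{12}$ or in $I_{34}$. A bimodule $H$ carries an action $\rho_L$ of $\cA(L)$ for every short $L$. We say that $I\subset S^1$ is \emph{admissible} for $H$ if there is an action $\rho_I$ of $\cA(I)$ that extends $\rho_L$ for all short $L\subset I$.

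Subintervals of admissible intervals are admissible. Cutting into short pieces and using strong additivity, one sees that $\rho_I$ is unique, that bimodule maps intertwine these actions, and that the actions of two admissible intervals with disjoint interiors commute.

\begin{lemma}\label{lem:move}
Let $I$ and $J$ be admissible for $H$, and let $\varphi$ be a diffeomorphism of $S^1$ with support in $\mathring J$. Then $\varphi(I)$ is admissible for $H$.
\end{lemma}

\begin{proof}
Let $u\in\cA(J)$ be a unitary that implements $\varphi|_J$. Consider the short intervals $L\subset\varphi(I)$ that lie either in $J$ or in $J'$. For $x\in\cA(L)$ we have $u^*xu\in\cA(\varphi^{-1}L)$, with $u^*xu=x$ in the second case. By strong additivity, $u^*\cA(\varphi I)u\subset\cA(I)$, so we may define an action of $\cA(\varphi I)$ by
\[
\rho(x):=\rho_J(u)\,\rho_I(u^*xu)\,\rho_J(u)^*.
\]
It suffices to check that $\rho(x)=\rho_L(x)$ for $x\in\cA(L)$ as above. If $L\subset J$, this holds because $\rho_I$ and $\rho_J$ agree on $\cA(\varphi^{-1}L)$. If $L\subset J'$, it holds because $\rho_J(u)$ commutes with $\rho_L(x)$.
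\end{proof}

\section{Solitons}

The arguments of this section remain valid when all intervals are reflected in the imaginary axis, which exchanges the signs $+$ and $-$. We therefore treat only one sign.

\subsection{Localised vectors}\label{sec:localised}

On a soliton, $\cA(I_{12})$ commutes with $\cA(L)$ for every $L\subset\mathring I_{34}$, by locality. These algebras $\cA(L)$ generate $R$, by continuity. So a soliton based at $\pm1$ is the same thing as a bimodule for which all intervals with $\pm1\notin\mathring I$ are admissible, and a representation is one for which all intervals are admissible. In particular, $T^\pm_\cA$ and $\Rep(\cA)$ are full subcategories of $\Bim(R)$. They are closed under conjugation: if $I$ is admissible for $H$, then its image under $z\mapsto\bar z$ is admissible for $\overline H$.

\begin{definition}
The bounded vectors of $H$ localised near $\pm1$ are the elements of
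\[
E^\pm(H):=\{\xi\in E(H)\,:\,x\xi=\xi x\ \text{ for all }x\in R_\mp\}.
\]
\end{definition}

By \eqref{eq:duality}, the set $E^\pm(H)$ is stable under multiplication by $R_\pm$, and
\begin{equation}\label{eq:inner}
\xi^*\xi'\in R_\pm\qquad\text{for }\xi,\xi'\in E^\pm(H).
\end{equation}

\begin{proposition}\label{prop:solitons}
A bimodule $H$ belongs to $T^\pm_\cA$ if and only if $E^\pm(H)$ is total. Moreover, $\Rep(\cA)=T^+_\cA\cap T^-_\cA$.
\end{proposition}

\begin{proof}
If $H\in T^+_\cA$, then $E^+(H)\supset\Hom_{\cA(I_{123})}(H_0,H)$ is total by \eqref{eq:total}.

Conversely, suppose that $E^+(H)$ is total, and choose in it a total sequence with $\sum\|\xi_n\|^2<\infty$. The map $H\to H_0\otimes\ell^2$, $v\mapsto(\xi_n^*v)_n$, is injective and intertwines the actions of $\cA(I_{12})$ and $\cA(I_3)$. Its polar part $V$ is an isometry that also intertwines them. By strong additivity, $VV^*$ commutes with $\cA(I_{123})$, so $x\mapsto V^*(x\otimes1)V$ is an action which shows that $I_{123}$ is admissible. Now, every interval with $1\notin\mathring I$ is contained either in some $\varphi(I_{123})$ with $\varphi$ supported in $\mathring I_{34}$, or in some $\varphi(I_{34})$ with $\varphi$ supported in $\mathring I_{123}$. By Lemma~\ref{lem:move}, $H\in T^+_\cA$.

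Finally, let $H\in T^+_\cA\cap T^-_\cA$ and let $I$ be an interval with $1\in\mathring I$. Choose an interval $J\not\ni1$ and a diffeomorphism $\varphi$ supported in $\mathring J$ such that $\varphi(-1)\notin I$. Then $J$ and $\varphi^{-1}(I)$ are admissible, and hence so is $I$.
\end{proof}

Since $\xi\otimes\eta\in E^\pm(H\boxtimes K)$ whenever $\xi\in E^\pm(H)$ and $\eta\in E^\pm(K)$, Lemma~\ref{lem:total} now shows that $T^+_\cA$, $T^-_\cA$, and $\Rep(\cA)$ are closed under fusion.

\subsection{The braiding}

\begin{proposition}\label{prop:beta}
For $H\in T^-_\cA$ and $K\in T^+_\cA$, there is a unique unitary bimodule map $\beta_{H,K}:H\boxtimes K\to K\boxtimes H$ such that
\begin{equation}\label{eq:beta}
\beta_{H,K}(\xi\otimes\eta)=\eta\otimes\xi\qquad\text{for all }\xi\in E^-(H),\ \eta\in E^+(K).
\end{equation}
The family $\beta_{H,-}$ is a half-braiding with $T^+_\cA$, and the family $\beta_{-,K}^{-1}$ is a half-braiding with $T^-_\cA$.
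\end{proposition}

\begin{proof}
Let $\xi,\xi'\in E^-(H)$ and $\eta,\eta'\in E^+(K)$. By \eqref{eq:inner},
\[
(\xi\otimes\eta)^*(\xi'\otimes\eta')=\eta^*(\xi^*\xi')\eta'=(\eta^*\eta')(\xi^*\xi')=\xi^*(\eta^*\eta')\xi'=(\eta\otimes\xi)^*(\eta'\otimes\xi').
\]
The $\xi\otimes\eta$ and the $\eta\otimes\xi$ both form total sets, so \eqref{eq:beta} defines a unitary $\beta$ of right modules. For $x\in R_-$ and $y\in R_+$, we have
\[
\beta(x\xi\otimes\eta)=\eta\otimes x\xi=x\eta\otimes\xi,\qquad
\beta(y\xi\otimes\eta)=\beta(\xi\otimes y\eta)=y\eta\otimes\xi.
\]
Hence $\beta$ also commutes with the left action of $R=R_-\vee R_+$.

Bimodule maps preserve localised vectors, so $\beta$ is natural in both variables. The two sides of the hexagon axiom for $\beta_{H,-}$ both take $\xi\otimes\eta_1\otimes\eta_2$ to $\eta_1\otimes\eta_2\otimes\xi$, for $\xi\in E^-(H)$ and $\eta_i\in E^+(K_i)$. They are therefore equal. The same applies to $\beta^{-1}_{-,K}$.
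\end{proof}

On $\Rep(\cA)$, this is the usual braiding. Indeed, if $H$ and $K$ are obtained by twisting $H_0$ by endomorphisms localised in $I_3$ and in $I_4$, then we may take $\xi$ and $\eta$ to be identity operators, and \eqref{eq:beta} says that $\beta$ is the identity between the two composites of these endomorphisms. Together with naturality, that is the prescription of \cite{FRS89}.

To be sure that Theorem~\ref{thm:main} is about the same braiding as \cite{Hen17a}, we also compare $\beta$ with the formula in \S3.3 of that paper. This comparison has no other role in the proof. Let $\varphi_1$ and $\varphi_2$ be diffeomorphisms supported in the interiors of $I_{341}$ and $I_{234}$, with $\varphi_1(1)=\varphi_2(-1)=-i$, and let $u_1\in\cA(I_{341})$ and $u_2\in\cA(I_{234})$ implement them. For representations $H$ and $K$, let $H\boxtimes^kK$ be the fusion in which $R$ acts on $K$ through $\Ad(u_k)$, and let $U_k:=(\id\boxtimes u_k)\circ u_k^*:H\boxtimes K\to H\boxtimes^kK$. The braiding of \cite{Hen17a} is
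\begin{equation}\label{eq:old}
\begin{split}
H\boxtimes K\xrightarrow{\,U_1\,}H\boxtimes^1K&\xrightarrow{\id\boxtimes U_2}H\boxtimes^1(K\boxtimes^2H_0)\\
&\cong K\boxtimes^2(H\boxtimes^1H_0)\xrightarrow{\id\boxtimes U_1^*}K\boxtimes^2H\xrightarrow{\,U_2^*\,}K\boxtimes H,
\end{split}
\end{equation}
where the middle map is the exchange $\xi\otimes(\eta\otimes v)\mapsto\eta\otimes(\xi\otimes v)$.

\begin{lemma}\label{lem:compare}
The composite \eqref{eq:old} is equal to $\beta_{H,K}$.
\end{lemma}

\begin{proof}
Let $\xi\in E^-(H)$. As $\varphi_1(I_{12})=I_{412}$, the operator $\xi_1:=u_1^*\xi u_1$ lies in $E(H)$. We claim that $u_1(\xi_1\otimes v)=\xi\otimes u_1v$ for all $v\in K$. For $K=H_0$, this is the definition of $\xi_1$. The general case follows by applying $\id\boxtimes\theta$, with $\theta$ in the total set $\Hom_{\cA(I_{341})}(H_0,K)$; these maps commute with $u_1$ by strong additivity. The claim says that $U_1(\xi\otimes v)=\xi_1\otimes v$. Similarly, $U_2(\eta\otimes v)=\eta_2\otimes v$ for $\eta\in E^+(K)$ and $\eta_2:=u_2^*\eta u_2$. So, for $v\in H_0$, the maps in \eqref{eq:old} act by
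\[
\xi\otimes\eta v\mapsto\xi_1\otimes\eta v\mapsto\xi_1\otimes(\eta_2\otimes v)\mapsto\eta_2\otimes(\xi_1\otimes v)\mapsto\eta_2\otimes\xi v\mapsto\eta\otimes\xi v.\qedhere
\]
\end{proof}

\subsection{The soliton \texorpdfstring{$\Omega$}{Omega}}

Choose a diffeomorphism $f:[0,2\pi]\to[0,\frac{3\pi}2]$ that is the identity on $[0,\pi]$. Read in the angle coordinate, it embeds every interval $I$ with $1\notin\mathring I$ into $I_{123}$, compatibly with inclusions. Let $\Omega\in T^+_\cA$ be the Hilbert space $H_0$, with $\cA(I)$ acting through $\cA(f|_I)$.

The map $f$ fixes $I_{12}$ pointwise and compresses $I_{34}$ onto $I_3$. So the identity operator is a \emph{unitary} bounded vector $\omega\in E(\Omega)$, and
\begin{equation}\label{eq:omega}
x\omega=\omega\sigma(x)\quad\text{for }x\in R,\qquad\text{where }\ \sigma:=\cA(f|_{I_{34}}):R\to R_-.
\end{equation}
By \eqref{eq:ell}, the map $\ell_\omega:H\to\Omega\boxtimes H$ is a unitary of right modules, for every bimodule $H$.

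\begin{lemma}\label{lem:Omega}
For $y\in R_+$ and $\eta\in E^+(K)$, there are bimodule maps $\hat y:\Omega\to\Omega$ and $\hat\eta:\Omega\to\Omega\boxtimes K$ such that
\[
\hat y\,\omega=\omega y\qquad\text{and}\qquad\hat\eta\,\omega=\omega\otimes\eta.
\]
\end{lemma}

\begin{proof}
As $\omega$ is unitary, these formulas define maps of right modules. For $x\in R$, the element $\sigma(x)\in R_-$ commutes with $\eta$, so
\[
x\hat\eta\,\omega=\omega\sigma(x)\otimes\eta=\omega\otimes\eta\sigma(x)=\hat\eta\,\omega\sigma(x)=\hat\eta\,x\omega.
\]
Hence $x\hat\eta=\hat\eta x$. The statement about $y$ is the case $K=H_0$.
\end{proof}

\subsection{The commutant and the Drinfel'd center}

We can now compute all half-braidings.

\begin{theorem}\label{thm:key}
Let $e$ be a half-braiding of a bimodule $H$ with $T^+_\cA$. Then $H\in T^-_\cA$, and $e_K=\beta_{H,K}$ for every $K\in T^+_\cA$.
\end{theorem}

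\begin{proof}
For $\xi\in E(H)$, define $\tilde\xi\in E(H)$ by
\[
e_\Omega(\xi\otimes\omega)=\omega\otimes\tilde\xi.
\]
The vectors $\tilde\xi$ form a total set, since they are the images of the total set $\{\xi\otimes\omega\}$ under the invertible map $\ell_\omega^{-1}e_\Omega$.

Let $y\in R_+$. By the naturality of $e$ with respect to $\hat y$,
\[
\omega\otimes\tilde\xi y=e_\Omega(\xi\otimes\omega y)=e_\Omega(\id\boxtimes\hat y)(\xi\otimes\omega)=(\hat y\boxtimes\id)(\omega\otimes\tilde\xi)=\omega\otimes y\tilde\xi.
\]
Thus $\tilde\xi\in E^-(H)$. By Proposition~\ref{prop:solitons}, it follows that $H\in T^-_\cA$.

Now let $K\in T^+_\cA$ and $\eta\in E^+(K)$. We evaluate $e_{\Omega\boxtimes K}$ in two ways, first by the hexagon axiom and then by naturality with respect to $\hat\eta$:
\begin{align*}
e_{\Omega\boxtimes K}(\xi\otimes\omega\otimes\eta)&=(\id\boxtimes e_K)(\omega\otimes\tilde\xi\otimes\eta)=\omega\otimes e_K(\tilde\xi\otimes\eta),\\
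e_{\Omega\boxtimes K}(\xi\otimes\omega\otimes\eta)&=e_{\Omega\boxtimes K}(\id\boxtimes\hat\eta)(\xi\otimes\omega)=(\hat\eta\boxtimes\id)(\omega\otimes\tilde\xi)=\omega\otimes\eta\otimes\tilde\xi.
\end{align*}
Cancelling $\ell_\omega$, we find that $e_K(\tilde\xi\otimes\eta)=\eta\otimes\tilde\xi=\beta_{H,K}(\tilde\xi\otimes\eta)$. The vectors $\tilde\xi\otimes\eta$ form a total set by Lemma~\ref{lem:total}, so $e_K=\beta_{H,K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:beta} and Theorem~\ref{thm:key}, the objects of $(T^+_\cA)'$ are exactly the pairs $(H,\beta_{H,-})$ with $H\in T^-_\cA$. As $\beta$ is natural in $H$, every bimodule map between two such objects commutes with their half-braidings. The forgetful functor is therefore an isomorphism of $(T^+_\cA)'$ onto the full subcategory $T^-_\cA$ of $\Bim(R)$. Exchanging the signs gives $(T^-_\cA)'\cong T^+_\cA$.

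The first isomorphism restricts to one from $Z(T^+_\cA)$ onto $T^+_\cA\cap T^-_\cA$, which is $\Rep(\cA)$ by Proposition~\ref{prop:solitons}. It carries the braiding of the center to $\beta$, which is the braiding of $\Rep(\cA)$ by Lemma~\ref{lem:compare}. Being forgetful functors, all three isomorphisms preserve the bi-involutive tensor structures.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main}, the forgetful functor $(T^+_\cA)''\cong(T^-_\cA)'\to T^+_\cA$ is an equivalence. Its composite with the canonical functor $T^+_\cA\to(T^+_\cA)''$ is the identity, so the latter is an equivalence too.
\end{proof}

\begin{remark}
Theorem~\ref{thm:key} does not assume that $e$ is unitary. As in \cite{Hen17a}, the commutants and the center are thus unchanged if one allows all invertible half-braidings.
\end{remark}

\end{document}
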